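\documentclass[a4paper]{amsart}
\usepackage{amssymb}


\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\rz{\mathbb{R}}
\def\cz{\mathbb{C}}
\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\bO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\I{\mathbf{1}}
\def\HC{H^{\mathrm C}}
\def\TF{\mathrm{TF}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title[Beyond the Scott Correction]{The Ground State Energy of Heavy Atoms
and Molecules in the Furry Picture: the Third Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For heavy atoms, positive ions, and molecules we determine the difference
between the no-pair ground state energy in the Furry picture and the
non-relativistic energy up to an error $\bO(Z^{5/3-\delta})$, uniformly up to
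and including the critical coupling $Z/c=1$. For neutral atoms this gives the
exact term of order $Z^{5/3}$. For molecules it gives the Scott correction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Three terms of the non-relativistic energy of a large atom are known
rigorously. Lieb and Simon \cite{LS} derived the Thomas-Fermi term of order
$Z^{7/3}$. Hughes \cite{Hu} and Siedentop and Weikard \cite{SW} derived the
Scott term $Z^2/2$. Fefferman and Seco \cite{FS} derived the Dirac-Schwinger
term of order $Z^{5/3}$. Molecules were treated by Ivrii and Sigal \cite{IS}
and Ivrii \cite{Iv19}. We refer to \cite{FMS} for a review.

If the velocity of light $c$ is comparable with $Z$, the Scott term changes.
This was proven for the Chandrasekhar operator in \cite{SSS,FSW08} and for the
Brown-Ravenhall operator in \cite{FSW09}. Neither model has the correct
hydrogenic spectrum. The Furry picture does, and for neutral atoms in this
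picture Handrek and Siedentop \cite{HS} obtained the Scott term with an error
$\bO(Z^{47/24})$. Fournais, Lewin, and Triay \cite{FLT} transferred the result
to reduced Dirac-Fock theory. Meng and Siedentop \cite{MS} showed that no
admissible picture gives a larger Scott term. Both papers work with an error
$o(Z^2)$, and \cite{FLT} points out that the choice of the projection might
become visible in the next order.

To our knowledge the only rigorous relativistic result at order $Z^{5/3}$ is
Ivrii's \cite{Iv18}. It concerns the Chandrasekhar operator strictly below its
critical coupling $2/\pi$ and uses microlocal methods. It contains a correction
given by the integral of the power $7/2$ of the Thomas-Fermi potential. In
physics such a term has long been predicted; see Schwinger \cite{Sch},
Dmitrieva and Plindov \cite{DP}, and Englert \cite{En}.

Here we establish the third term for the projected Dirac operator in the whole
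range $0<Z/c\leq1$. We also show that it is the same for a class of pictures.

\subsection{The Energy Form}
Consider $M$ nuclei with charges $Z_k$ at points $X_k$. Put $Z:=\max_kZ_k$ and
$\gamma:=Z/c\in(0,1]$. In atomic units the one-electron operator is
\[
D:=c\,\boldsymbol\alpha\cdot p+c^2\beta-\sum_{k=1}^M\frac{Z_k}{|x-X_k|}
\quad\text{in }L^2(\rz^3:\cz^4).
\]
For $\gamma<1$ it is self-adjoint on $\{\psi\in H^{1/2}:D\psi\in L^2\}$, with
essential spectrum $\rz\setminus(-c^2,c^2)$ \cite{Ne,ELS21}. For $\gamma=1$ we
take the norm resolvent limit $c\downarrow Z$. Its existence is shown in
Section \ref{ss:local}; for one nucleus compare \cite{ELS19}.

A picture is specified by a real potential $\chi_0$ such that
\begin{equation}\label{picture}
|\chi_0|\leq C_0Z^{4/3},\qquad
|\chi_0(x)-\chi_0(y)|\leq C_0Z\quad\text{if }|x-y|\leq1/Z.
\end{equation}
The Furry picture is $\chi_0=0$. The Thomas-Fermi screening potential is
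another admissible choice. The electron space is the range of
\[
\Lambda:=\I_{(-c^2/2,\infty)}(D+\chi_0).
\]
The point $-c^2/2$ lies in a spectral gap for large $Z$. Let $E^D$ be the
infimum of
\[
\Big\langle\Psi,\Big(\sum_{i=1}^N(D-c^2)_i+\sum_{i<j}\frac1{|x_i-x_j|}\Big)
\Psi\Big\rangle
\]
over the normalized $\Psi\in\bigwedge^N\Lambda L^2$ in the form domain of the
first sum. For $M=1$, $N=Z$, $\chi_0=0$, and $\gamma<1$ this is the energy
studied in \cite{HS}. Let $E^S$ be the ground state energy of the corresponding
Schr\"odinger operator with kinetic energy $p^2/2$ and two spin states. The
nuclear repulsion is omitted from all energies.

\subsection{Scaling and Units}
In the proofs lengths are measured in units of $1/Z$ and energies in units of
$Z^2$. We set
\[
h:=Z^{-1/3},\quad t:=\gamma^2,\quad s:=\sqrt{1-t},\quad z_k:=Z_k/Z,\quad
y_k:=ZX_k,
\]
and $V_k:=z_k/|x-y_k|$, $V:=\sum_kV_k$, $d:=\min_k|x-y_k|$. Then $D-c^2$ becomes
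\[
H=H_t:=t^{-1/2}\boldsymbol\alpha\cdot p+t^{-1}(\beta-1)-V,
\]
and the interaction becomes $h^3/|x_i-x_j|$. The rescaled $\chi_0$ keeps its
name. By $H_0$ we mean $p^2/2-V$ acting on the two upper components; for $t=0$
the electron space consists of all upper spinors. In these units the
Thomas-Fermi length is $h^{-2}$, and the three terms of the energy have the
orders $h^{-1}$, $1$, and $h$.

For $t>0$ we always write $\psi=(f,\sqrt t\,g)$ with two-spinors $f$ and $g$.
With $\Pi:=\boldsymbol\sigma\cdot p$ the equation $H\psi=(\phi_1,\phi_2)$ reads
\begin{equation}\label{system}
\Pi g-Vf=\phi_1,\qquad \Pi f-(2+tV)g=\sqrt t\,\phi_2.
\end{equation}
Constants in $\lesssim$ and $\bO$ depend only on $M$, $C_0$, and the number
$\nu$ in Theorem \ref{main}, and $h$ is assumed small. We write $\bO(h^{a+})$
for $\bO(h^{a+\delta})$ with some $\delta>0$. A density matrix is a trace class
operator $0\leq\Gamma\leq1$; its density is $\rho_\Gamma$. For operators,
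$\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms.

\subsection{Main Result}
With $s_\kappa:=\sqrt{\kappa^2-t}$, the eigenvalues of $H_t$ for a single unit
charge are
\begin{equation}\label{sommerfeld}
\lambda_{n\kappa}=\frac1t\bigg[\Big(1+\frac t{(n-|\kappa|+s_\kappa)^2}
\Big)^{-1/2}-1\bigg],\qquad n\geq1,\quad -n\leq\kappa<n,\quad\kappa\neq0,
\end{equation}
with multiplicity $2|\kappa|$ \cite[Section 7.4]{Th}. The shift function of
\cite{HS} is
\[
s^D(\gamma):=\sum_{n=1}^\infty\sum_\kappa2|\kappa|
\Big(\lambda_{n\kappa}+\frac1{2n^2}\Big),\qquad t=\gamma^2.
\]
We write $E_\TF$, $\rho^\TF$, $\Phi^\TF$, and $-\mu^\TF\leq0$ for the energy,
density, total potential, and chemical potential of Thomas-Fermi theory with
$N$ electrons, in atomic units.

\begin{theorem}[Relativistic shift]\label{main}
There is a $\delta>0$ with the following property. Given $M$, $C_0$, and
$\nu\in(0,1]$, there are $C$ and $Z_0$ such that, whenever $c\geq Z\geq Z_0$,
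\[
Z_k\geq\nu Z,\qquad|X_j-X_k|\geq\nu Z^{-1/3}\ (j\neq k),\qquad
\nu Z\leq N\leq\textstyle\sum_kZ_k,
\]
and \eqref{picture} holds, one has
\begin{multline*}
\bigg|E^D-E^S-\sum_kZ_k^2\,s^D(Z_k/c)\\
+\frac{\sqrt2}{7\pi^2c^2}\int_{\rz^3}\Big[(\Phi^\TF-\mu^\TF)_+^{7/2}
-\sum_k\frac{Z_k^{7/2}}{|x-X_k|^{7/2}}\Big]\rd x\bigg|\leq CZ^{5/3-\delta}.
\end{multline*}
\end{theorem}

The theorem does not use any refined expansion of $E^S$, but it can be combined
with the known ones. Let $\rho_1$ and $\Phi_1$ be the Thomas-Fermi density and
potential for $M=N=Z=1$, and set
\[
c_{\mathrm{DS}}:=\frac{11}{12}\Big(\frac3\pi\Big)^{1/3}\int\rho_1^{4/3},\qquad
c_{\mathrm{rel}}:=\frac{\sqrt2}{7\pi^2}\int\big(|x|^{-7/2}-\Phi_1^{7/2}\big)>0.
\]
For neutral atoms,
$E^S=E_\TF+Z^2/2-c_{\mathrm{DS}}Z^{5/3}+\bO(Z^{5/3-a})$ with some $a>0$. This
is due to Fefferman and Seco \cite{FS}; see \cite[Section 25.4]{Iv19} for
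general spin and prescribed $N$. Since $\mu^\TF=0$ and
$\Phi^\TF(x)=Z^{4/3}\Phi_1(Z^{1/3}x)$, we obtain the following.

\begin{corollary}[Third term for atoms]\label{atoms}
There is a $\delta>0$ such that for $M=1$ and $N=Z\to\infty$, uniformly in
$\gamma\in(0,1]$,
\[
E^D=E_\TF+\Big(\frac12+s^D(\gamma)\Big)Z^2
+\big(c_{\mathrm{rel}}\gamma^2-c_{\mathrm{DS}}\big)Z^{5/3}+\bO(Z^{5/3-\delta}).
\]
\end{corollary}

Thus the optimal exponent in the error term of \cite{HS} is $5/3$. Under the
hypotheses of Theorem \ref{main} one also has
$E^S=E_\TF+\frac12\sum_kZ_k^2+\bO(Z^{5/3})$ \cite[Section 25.4]{Iv19}, and the
integral term in the theorem is $\bO(Z^{5/3})$.

\begin{corollary}[Scott correction for ions and molecules]
Under the hypotheses of Theorem \ref{main},
$E^D=E_\TF+\sum_k\big(\frac12+s^D(Z_k/c)\big)Z_k^2+\bO(Z^{5/3})$.
\end{corollary}

We do not optimize $\delta$, and we do not treat self-consistent projections.

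The idea of measuring a relativistic energy against the Schr\"odinger energy is
taken from \cite{FSW08}. We differentiate eigenvalue sums with respect to $t$.
Away from the nuclei the derivative can be evaluated by leading order
semiclassics. Near a nucleus we compare it with its hydrogenic counterpart,
using the local spectral bound of Section \ref{s:spectral}. The many-body
problem is reduced to a Hartree functional by the method of Bach
\cite{Ba92,Ba93} and Graf and Solovej \cite{GS}. The exchange energy turns out
to be the same in both models. Convexity then allows us to compare the two
Hartree energies without precise density asymptotics.

\section{Hydrogenic Energies and A Priori Estimates}

\subsection{The Hydrogenic Energy Shift}
Let $\HC$ denote $H$ for one nucleus of charge $z\in[\nu,1]$, placed at the
origin. By dilation it is equivalent to $z^2$ times the operator with unit
charge and parameter $tz^2$. Since $\sqrt{1-tz^2}\geq s$, it suffices to prove
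estimates on $\HC$ for $z=1$.

Its spectrum consists of $(-\infty,-2/t]\cup[0,\infty)$ and the numbers
\eqref{sommerfeld}. These increase with $n-|\kappa|+s_\kappa\in[n-1,n]$. Hence
they are at least $-1$, and $\bO(\eta^{-3/2})$ of them lie below $-\eta$.
Moreover, the lowest $N_K:=K(K+1)(2K+1)/3$ eigenvalues are those with $n\leq K$.

\begin{lemma}\label{l:shell}
Uniformly in $t\in(0,1]$,
\[
\sum_{n\leq K}\sum_\kappa2|\kappa|\Big(\lambda_{n\kappa}+\frac1{2n^2}\Big)
=s^D(\sqrt t)+\frac{5t}{4K}+\bO(K^{-2}).
\]
\end{lemma}
\begin{proof}
We have $|\kappa|-s_\kappa=t/(2|\kappa|)+\bO(|\kappa|^{-3})$. For $n\geq2$ this
gives
\[
\lambda_{n\kappa}+\frac1{2n^2}=-\frac t{2|\kappa|n^3}+\frac{3t}{8n^4}
+\bO(n^{-3}|\kappa|^{-3}).
\]
So the shell $n$ contributes $-5t/(4n^2)+\bO(n^{-3})$. Now sum over $n>K$.
\end{proof}

\subsection{Local Bounds}\label{ss:local}
Let $0<t<1$ and $\psi\in\dom H$. Let $\zeta$ be a real, bounded Lipschitz
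function vanishing near the nuclei. Put
$\omega:=[\Pi,\zeta]=-\ri\boldsymbol\sigma\cdot\nabla\zeta$. From \eqref{system}
we get
\begin{equation}\label{identity}
\int\zeta(2+tV)|g|^2=\int\zeta V|f|^2+\re\langle\zeta\beta\psi,H\psi\rangle
-\re\langle\omega f,g\rangle.
\end{equation}
Replacing $\zeta$ by $\zeta^2$ and using the Schwarz inequality gives
\begin{equation}\label{cacc}
\|\zeta g\|^2\leq\int(\zeta^2V+|\nabla\zeta|^2)|f|^2
+\re\langle\zeta^2\beta\psi,H\psi\rangle.
\end{equation}
Since $\|\nabla u\|=\|\Pi u\|$, we also have for $|\zeta|\leq1$
\begin{equation}\label{grad}
\begin{aligned}
\|\nabla(\zeta f)\|&\leq\|\omega f\|+\|\zeta(2+tV)g\|+\|H\psi\|,\\
\|\nabla(\zeta g)\|&\leq\|\omega g\|+\|\zeta Vf\|+\|H\psi\|.
\end{aligned}
\end{equation}
With $U:=h^2+(1+d)^{-1}$ we define
\[
Q(\psi):=\|U\psi\|^2+\|H\psi\|^2\ \lesssim\
q(\psi):=\langle\psi,U\psi\rangle+|\langle\psi,H\psi\rangle|+\|H\psi\|^2.
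\]

\begin{lemma}\label{l:local}
For $0<t<1$, $\psi\in\dom H$, and $r\geq1$,
\begin{gather}
\int_{d\geq r}|g|^2\lesssim r^{-1}\|\psi\|^2+\|\psi\|\|H\psi\|,\label{outer}\\
\int_{d\leq1}(d^{-2/3}+sd^{-1})(|f|^2+|g|^2)\lesssim Q(\psi),\label{core}\\
s\int d^{-1}|g|^2\lesssim Q(\psi),\qquad\|g\|^2\lesssim q(\psi).\label{global}
\end{gather}
\end{lemma}
\begin{proof}
Inequality \eqref{outer} is \eqref{cacc} with a cutoff on the scale $r$.

For \eqref{core} consider first $\HC$ and a spinor supported in $|x|\leq2$. Fix
a channel $\kappa$ and use the radial functions of Appendix \ref{a:pw}. Put
\[
y:=f-(\kappa-s_\kappa)g,\qquad F:=2g+\sqrt t\,\phi_2+(\kappa-s_\kappa)\phi_1.
\]
Then \eqref{radial} becomes
\begin{equation}\label{triangular}
ry'=-s_\kappa y+rF,\qquad rg'=s_\kappa g-y-r\phi_1.
\end{equation}
Kato's inequality gives $\int|y|^2/r<\infty$. This excludes the homogeneous
solution $r^{-s_\kappa}$, so
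\[
y(r)=\int_0^r(u/r)^{s_\kappa}F(u)\,\rd u,\qquad
g(r)=\int_r^2(r/u)^{s_\kappa}\big(\phi_1(u)+y(u)/u\big)\,\rd u.
\]
Let $A:=\|g\|+\|\phi_1\|+\|\phi_2\|$. By Hardy's inequality
$\|y/r\|\leq\|F\|/(s_\kappa+\frac12)\lesssim A$. For $|\kappa|\geq2$ the dual
Hardy inequality gives $\|g/r\|\lesssim A/|\kappa|$. For $|\kappa|=1$ we use
$(r/u)^s\leq(r/u)^{s/3}$ and the Schwarz inequality to get
$|g(r)|\lesssim r^{s/3}A$. In both cases
$\int(r^{-2/3}+sr^{-1})(|f|^2+|g|^2)\lesssim A^2$.

We sum over the channels and apply the result to $\psi$ cut off near $y_k$,
where $V-V_k=\bO(h^2)$. This bounds the left side of \eqref{core} by a constant
times $Q(\psi)+\int_{d\leq2}|g|^2$. The part $d\leq\epsilon$ of the last
integral is absorbed by the left side if $\epsilon$ is small. The remaining
part is $\bO(Q(\psi))$ by \eqref{cacc}.

For \eqref{global} it remains to consider $d\geq1$. We use \eqref{cacc} with
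functions $\zeta$ vanishing for $d\leq1/2$. The choice $\zeta^2=1/d$ on
$d\geq1$ gives the first bound. The choice $\zeta=1$ on $d\geq1$ gives the
second one, because
\[
\re\langle\zeta^2\beta\psi,H\psi\rangle\leq|\langle\psi,H\psi\rangle|
+2\big(\|U\psi\|+\|\zeta g\|\big)\|H\psi\|.\qedhere
\]
\end{proof}

The form of $\sqrt tH_t$ on $H^{1/2}$ depends on $t$ only through $\sqrt tV$
and a bounded matrix. By \eqref{core} and the resolvent identity,
\begin{equation}\label{cont}
\|(\sqrt tH_t-\ri)^{-1}-(\sqrt{t'}H_{t'}-\ri)^{-1}\|
\leq C_{t_0}|t-t'|\,(1-t)^{-1/4}(1-t')^{-1/4}
\end{equation}
for $0<t_0\leq t,t'<1$. Summing over dyadic values of $1-t$ shows that the
resolvents converge in norm as $t\uparrow1$. The range of the limit contains
the smooth spinors with compact support away from the nuclei. Hence the limit
is the resolvent of a self-adjoint operator, which defines $H_1$. Every
$\psi\in\dom H_1$ is a limit of vectors $\psi_t$ with $H_t\psi_t\to H_1\psi$.
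Consequently the estimates of this section that do not involve $s$ persist at
$t=1$, and we prove them for $t<1$ only.

\subsection{The Spectrum}
The commutator of $H$ with a cutoff is large when $t$ is small. We therefore
localize with
\[
T\psi:=\big(\zeta f,\ \sqrt t\,(\zeta g+\tfrac12\omega f)\big).
\]
Here $0\leq\zeta\leq1$ is smooth, $\nabla\zeta$ is supported in $\{d\geq r\}$,
and $|\nabla^j\zeta|\lesssim r^{-j}$ for $j=1,2$, where
$1\leq r\lesssim h^{-2}$. Let $H'$ be the free operator or the hydrogenic
operator of one of the nuclei. Suppose that its potential $V'$ satisfies
$V-V'=\bO(h^2)$ on the support of $\zeta$. Then $T$ maps $\dom H$ into
$\dom H'$, and a computation gives
\[
(H'T-TH)\psi=(V-V')\zeta\psi+\big(\omega g+\tfrac12\Pi\omega f,\
-\tfrac12\sqrt t\,\omega(V'f+\phi_1)\big).
\]
By \eqref{grad} and \eqref{outer},
\begin{equation}\label{inter}
\|(H'T-TH)\psi\|\lesssim h^2\|\zeta\psi\|
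+r^{-1}\big(r^{-1/2}\|\psi\|+\|\psi\|^{1/2}\|H\psi\|^{1/2}+\|H\psi\|\big).
\end{equation}
If $r$ is comparable with $h^{-2}$, the right side is
$\bO(h^2(\|\psi\|+\|H\psi\|))$.

From now on $B$ and $B_0$ are self-adjoint operators of norm $\bO(h^2)$.

\begin{lemma}\label{l:gap}
The operator $H+B$ has no spectrum in $[-7/(4t),-5/4]$. The min-max values
$\lambda_n(H+B)$ of its part above this gap satisfy
$\lambda_n(H+B)\geq-C(n^{-2/3}+h^2)$.
\end{lemma}
\begin{proof}
Choose a partition $1=\sum_{k=0}^M\zeta_k$ on the scale $h^{-2}$ such that, for
$k\geq1$, $\zeta_k$ equals one near $y_k$ and is supported in
$|x-y_k|\leq\nu h^{-2}/2$. Then $\sum_kT_k=1$. Let $H'_k$ be the corresponding
comparison operators, with $H_0'$ the free one.

Apply \eqref{inter} to a Weyl sequence. It shows that every
$\lambda\in\sigma(H)$ is within $\bO(h^2(1+|\lambda|))$ of some $\sigma(H'_k)$.
Hence $[-15/(8t),-9/8]$ contains no spectrum of $H$.

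Next let $\psi$ be a normalized eigenfunction of $H$ with eigenvalue in
$[-9/8,-\eta]$. Let $P_k:=\I_{[-1,-\eta/2]}(H_k')$. By \eqref{inter},
$\|(1-P_k)T_k\psi\|\lesssim h^2/\eta$. If $\eta/h^2$ exceeds a large constant,
it follows that $\sum_k\|P_kT_k\psi\|^2\gtrsim1$. Summing over an orthonormal
family shows that there are at most $C\sum_k\tr P_k\lesssim\eta^{-3/2}$ such
eigenvalues. Adding $B$ moves the spectrum and the min-max values by at most
$\|B\|$.
\end{proof}

We write $\Lambda_B:=\I_{(-3/2,\infty)}(H+B)$, so that
$\Lambda=\Lambda_{\chi_0}$.

\begin{lemma}[Change of picture]\label{l:picture}
Let $A$ be the compression of $H+B$ to the range of $\Lambda_{B_0}$. Then
\[
0\leq\lambda_n(H+B)-\lambda_n(A)
\lesssim\|\Lambda_{B_0}^\perp(B-B_0)\Lambda_{B_0}\|^2\lesssim h^4.
\]
If $B-B_0$ is a potential whose oscillation on unit balls is at most
$\epsilon$, then $\|\Lambda_{B_0}^\perp(B-B_0)\Lambda_{B_0}\|\lesssim\epsilon$.
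\end{lemma}
\begin{proof}
Let $A_-$ be the other diagonal block of $H+B$ and let $Y$ be the off-diagonal
block. For $\lambda\geq-3/2$ we have $\lambda-A_-\geq1/5$. The dimension of the
spectral subspace of $H+B$ for $(-3/2,\lambda)$ equals the negative index of
the Schur complement $A-\lambda+Y^*(\lambda-A_-)^{-1}Y$ (compare \cite{DES}).
This gives the first claim.

By mollification, $B-B_0$ is within $\bO(\epsilon)$ of a smooth function $u$
with $|\nabla u|\lesssim\epsilon$. Then
$\|[H+B_0,u]\|\lesssim t^{-1/2}\epsilon$ when $B_0$ is a potential, which is
the only case in which the second claim is asserted and used. The two parts of
the spectrum of $H+B_0$ are at least $1/(2t)$ apart. Solving the Sylvester
equation for $\Lambda_{B_0}^\perp u\Lambda_{B_0}$ bounds its norm by
$2t\|[H+B_0,u]\|\lesssim\epsilon$.
\end{proof}

\subsection{The Density}
\begin{lemma}\label{l:density}
Let $\Gamma$ be a density matrix with $\tr\Gamma\lesssim h^{-3}$ and
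$\tr(|H+B|\Gamma)+\tr(H\Gamma H)\lesssim h^{-1}$. Then $\rho=\rho_\Gamma$
satisfies
\[
\int_{d>1}\rho^{5/3}+\int_{d\leq1}\rho^{6/5}+\int U\rho\lesssim h^{-1}.
\]
\end{lemma}
\begin{proof}
Write $\Gamma=\sum_jp_j|\psi_j\rangle\langle\psi_j|$ with orthonormal $\psi_j$,
and put $L:=h^{-1}+\int U\rho<\infty$. Then $\sum_jp_jq(\psi_j)\lesssim L$. By
\eqref{grad}, \eqref{global}, and the Lieb-Thirring inequality,
$\int_{d>1}\rho^{5/3}\lesssim L$.

On a shell $r/2\leq d\leq r\leq1$, the same argument together with \eqref{core}
gives $\int\rho^{5/3}\lesssim r^{-4/3}L$ and $\int\rho\lesssim r^{2/3}L$. By
H\"older's inequality, $\int\rho^{6/5}\lesssim r^{1/15}L$ on the shell. This is
summable over dyadic $r$.

Finally, split space at $d=1$ and $d=h^{-2}$. H\"older's inequality gives
$\int U\rho\lesssim L^{5/6}+h^{-2/5}L^{3/5}+h^{-1}$. Hence $L\lesssim h^{-1}$.
\end{proof}

In particular, such densities satisfy
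\begin{equation}\label{conseq}
\int U^2\rho\lesssim h^{-5/6},\qquad
\int_{d\leq r}\rho\lesssim r^{6/5}h^{-3/5}+h^{-5/6}.
\end{equation}
If $\Gamma\leq\Lambda_B$, $\tr\Gamma\lesssim h^{-3}$, and
$\tr(H\Gamma)\lesssim h^{-1}$, then $\tr(|H+B|\Gamma)\lesssim h^{-1}$ by Lemma
\ref{l:gap}. For $t=0$, the eigenvalue bound of Lemma \ref{l:gap} and Lemma
\ref{l:density} are standard consequences of Balmer's formula and the
Lieb-Thirring inequality.

\section{The Hydrogenic Spectral Density near the Nucleus}\label{s:spectral}

Throughout this section $0<t<1$. Let $G$ denote the map $\psi\mapsto g$.

\begin{lemma}\label{l:HS}
There is a $c_1>0$ such that for $\eta>0$ and $1\leq R\leq c_1/\eta$
\[
\big\||x|^{-1/2}\I_{\{|x|\leq R\}}\,G\,\I_{[-\eta,\eta]}(\HC)\big\|_2^2
\lesssim\eta\,(R^{1/2}+s^{-1}).
\]
\end{lemma}
\begin{proof}
By Appendix \ref{a:pw} the left side equals
\begin{equation}\label{channels}
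\sum_\kappa2|\kappa|\int_{[-\eta,\eta]}\rd\Sigma_\kappa(E)\int_0^Rg^2\,
\frac{\rd r}r,
\end{equation}
where $(f,g)$ is the real regular solution of
\[
rf'=-\kappa f+ag,\quad rg'=\kappa g-bf,\qquad a:=t+(2+tE)r,\quad b:=1+Er.
\]
Put $r_*:=1/(2\eta)$, so that $1/2\leq b\leq3/2$ on $(0,r_*]$.

\emph{Step 1: normalization.} Let $\psi$ be a unit vector in the range of
$\I_{[-\eta,\eta]}(\HC)$, and let $\zeta$ be a cutoff to the region where $|x|$
is comparable with $r_*$. By \eqref{outer} and \eqref{grad}, its components
satisfy $\|\zeta g\|+\|\nabla(\zeta f)\|\lesssim\eta^{1/2}$ and
$\|\nabla(\zeta g)\|\lesssim\eta$. Apply $|u(r)|^2\leq2\|u\|\|u'\|$ to the
radial functions and take the supremum over $\psi$ in a fixed channel. For $r$
comparable with $r_*$ and all $\kappa$ this gives
\begin{equation}\label{norm}
\int_{[-\eta,\eta]}f(r)^2\,\rd\Sigma_\kappa\lesssim\eta^{1/2},\qquad
\int_{[-\eta,\eta]}g(r)^2\,\rd\Sigma_\kappa\lesssim\eta^{3/2}.
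\end{equation}

\emph{Step 2: the forbidden region.} Put $k:=(1+\kappa^2\eta)/|\kappa|$ and
$r_\kappa:=|\kappa|/(32k)<r_*$. The function $u:=f/g-\kappa+s_\kappa$ solves
\[
ru'=-2s_\kappa u+u^2+r\big[2+tE+E(u+\kappa-s_\kappa)^2\big].
\]
We claim that $|u|<13kr$ on $(0,r_\kappa]$. Near zero this follows from the
power series of the solution, since $2s_\kappa+1\geq|\kappa|$. At a first point
of equality we would have $|u|\leq|\kappa|/2$, and therefore
\[
r|u|'-|u|\leq-\tfrac12|\kappa||u|+r\big(3+\tfrac{25}4\eta\kappa^2\big)<0.
\]
This is impossible, which proves the claim. It follows that
\[
rg'/g=s_\kappa-u-Er(u+\kappa-s_\kappa)\geq s_\kappa-|\kappa|r/(2r_\kappa).
\]
Set $\sigma_\kappa:=s$ for $|\kappa|=1$ and $\sigma_\kappa:=|\kappa|/3$
otherwise. Integration gives
\begin{equation}\label{growth}
|g(r)|\leq2(r/r')^{\sigma_\kappa}|g(r')|,\qquad r\leq r'\leq r_\kappa.
\end{equation}

\emph{Step 3: the oscillatory region.} Let $r_1:=K\kappa^2$. We call $\kappa$
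low if $r_1\eta\leq c_2$. The large constant $K$, the small constant $c_2$, and
finally $c_1$ are fixed in this order. Let $\kappa$ be low, and define
\[
e:=\sqrt{b/a}\,f^2+\sqrt{a/b}\,g^2,\qquad
\xi:=\big(2\kappa+\tfrac r2(\log(a/b))'\big)\big/\sqrt{ab}.
\]
The differential equations give $e'=\xi\,(fg)'$, that is,
$(e-\xi fg)'=-\xi'fg$. On $[1,r_*]$ we have
$|\xi|+r|\xi'|\lesssim|\kappa|r^{-1/2}$ and $|fg|\leq e/2$. For large $K$,
Gronwall's lemma yields $e\lesssim e_*:=e(r_*)$ on $[r_1,r_*]$. Using
\eqref{norm} for the second bound, we get
\begin{equation}\label{osc}
\int_{r_1}^{r_*}g^2\,\frac{\rd r}r\lesssim\frac{e_*}{|\kappa|},\qquad
\int_{[-\eta,\eta]}e_*\,\rd\Sigma_\kappa\lesssim\eta.
\end{equation}

\emph{Step 4: the turning point.} Let $\kappa$ still be low. The function
$F:=bf^2-2\kappa fg+ag^2$ vanishes at zero and satisfies
\[
F'=Ef^2+(2+tE)g^2,\qquad |F(r_1)|\lesssim|\kappa|e_*.
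\]
Integrating $(rfg)'=fg+ag^2-bf^2$ shows that
$\int_0^{r_1}f^2\lesssim r_1(\int_0^{r_1}g^2+e_*)$. So for small $c_2$ the term
$Ef^2$ can be absorbed, and $\int_0^{r_1}g^2\lesssim|\kappa|e_*$. Since
$r_\kappa$ is comparable with $\kappa^2$, we obtain
\begin{equation}\label{turn}
\int_{r_\kappa/2}^{r_1}g^2\,\frac{\rd r}r\lesssim\frac{e_*}{|\kappa|},
\qquad g(r')^2\lesssim\frac{e_*}{|\kappa|}
\quad\text{for some }r'\in[r_\kappa/2,r_\kappa].
\end{equation}

\emph{Step 5: summation.} We have $r_\kappa\geq\min\{\kappa^2,1/\eta\}/64$. For
small $c_1$ there are therefore $\bO(R^{1/2})$ channels with $r_\kappa<4R$, and
all of them are low. By \eqref{growth}, \eqref{osc}, and \eqref{turn}, each
contributes $\bO(\eta)$ to \eqref{channels}, or $\bO(\eta/s)$ if $|\kappa|=1$.

Every other channel contributes $\bO(4^{-|\kappa|/3}\eta)$. For low channels
this follows from \eqref{growth} and \eqref{turn}. For the remaining ones
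$r_\kappa$ is comparable with $r_*$, and we use \eqref{growth} with
$r'=r_\kappa$ and \eqref{norm}.
\end{proof}

For $1\leq R\leq h^{-2}$ and $h^2\leq\eta\leq4$ we set
$G_\eta:=\I_{\{|x|\leq2R\}}(|x|^{-1}+\eta)^{1/2}G$.

\begin{lemma}\label{l:key}
Every finite rank operator $Y$ satisfies
\[
s\,\|G_\eta(\HC-\ri\eta)^{-1}Y\|_2^2\lesssim
\eta^{-1}\min\{R,1/\eta\}^{1/2}\|Y\|^2+|\log h|^2\|Y\|_2^2.
\]
\end{lemma}
\begin{proof}
Decompose the spectrum into $|\HC|\leq\eta$, dyadic pieces $E/2<|\HC|\leq E$
with $E=2^j\eta\leq c_1$, and a remainder. If $\eta>c_1$, there is only the
remainder. On the remainder $G_\eta(\HC-\ri\eta)^{-1}$ has norm $\bO(s^{-1/2})$
by \eqref{global}.

On the piece of scale $E\geq\eta$ the resolvent is $\bO(1/E)$. We split space at
$|x|=c_1/E$. By Lemma \ref{l:HS}, the interior part of
$G_\eta(\HC-\ri\eta)^{-1}$ has squared Hilbert-Schmidt norm
$\bO(s^{-1}E^{-1}\min\{R,1/\eta\}^{1/2})$. By \eqref{outer}, the exterior part
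has operator norm $\bO(1)$. There are $\bO(|\log h|)$ pieces, and the triangle
inequality gives the claim.
\end{proof}

\section{The Shift of the Eigenvalue Sum}

We use two kinds of \emph{reference systems} $(\Phi,\mu,N)$. The first is the
rescaled Thomas-Fermi system. The second is hydrogenic: $\Phi=V=V_k$ and
$N=N_K$ with $K=\lfloor1/h\rfloor$, and $\mu$ is fixed by the normalization in
\eqref{ref2}. Put
\[
\chi:=V-\Phi,\qquad\varrho_m:=\frac{2^{3/2}}{3\pi^2}(\Phi-m)_+^{3/2}.
\]
In both cases $\chi$ vanishes at infinity and (see Appendix \ref{a:tf})
\begin{gather}
0\leq\chi\lesssim h^2,\qquad|\nabla\chi|\lesssim h^3d^{-1/2},\qquad
|\chi(x)-\chi(y)|\lesssim h^3|x-y|^{1/2},\label{ref1}\\
0\leq\mu\lesssim h^2,\qquad\int(\Phi-\mu)_+\lesssim h^{-4},\qquad
\int\varrho_\mu=N.\label{ref2}
\end{gather}
We define
\begin{gather*}
S_t(B):=\inf\{\tr((H_t+B)\Gamma):0\leq\Gamma\leq\Lambda,\ \tr\Gamma=N\},\\
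I:=\frac{\sqrt2}{7\pi^2}\int\Big[(\Phi-\mu)_+^{7/2}-\sum_kV_k^{7/2}\Big],\qquad
\Delta:=\sum_kz_k^2s^D(z_k\gamma)-tI.
\end{gather*}

\begin{proposition}\label{p:one}
Consider the Thomas-Fermi system and let $0<\sigma\leq1/10$. Let $w$ be a
potential that vanishes at infinity, with $\|w\|_\infty\leq h^{2+\sigma}$. Then,
uniformly in $w$ and $t\in(0,1]$,
\[
S_t(\chi-w)-S_0(\chi-w)=\Delta+\bO(h^{1+}).
\]
\end{proposition}

The proof occupies the rest of this section. The lemmata hold for both kinds of
reference systems.

\subsection{The Derivative of the Eigenvalues}
\begin{lemma}\label{l:der}
Let $B=\chi-w+B'$, where $B'$ is self-adjoint, has finite rank and norm
$\bO(h^2)$, and acts on the upper components only. Then
$\lambda_n(t):=\lambda_n(H_t+B)\leq0$ is continuous on $[0,1]$ and locally
Lipschitz on $(0,1)$. For almost every $t$, the negative $\lambda_n(t)$ with
$n\leq N$ have orthonormal eigenfunctions $(f_n,\sqrt t\,g_n)$ such that
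\begin{equation}\label{HF}
\lambda_n'(t)=-\int(\Phi+w+\lambda_n)|g_n|^2,
\end{equation}
and the other derivatives vanish. Moreover,
\begin{equation}\label{crude}
\sum_{n\leq N}\|g_n\|^2\lesssim h^{-1},\qquad
\sum_{n\leq N}|\lambda_n(t)-\lambda_n(0)|\lesssim h^{-5/6}.
\end{equation}
\end{lemma}
\begin{proof}
The essential spectrum above the gap is $[0,\infty)$. The numbers
$(\lambda_n+3/2)^{-1}$ are the largest min-max values of $(H_t+B+3/2)^{-1}$. So
the regularity follows from \eqref{cont} and, at $t=0$, from the norm resolvent
convergence in the non-relativistic limit \cite[Chapter 6]{Th}.

For eigenfunctions at two parameters $t$ and $\tilde t$, the eigenvalue
equations give
\[
(\tilde\lambda-\lambda)\big(\langle\tilde f,f\rangle
+\tilde t\langle\tilde g,g\rangle\big)
=-(\tilde t-t)\langle\tilde g,(\Phi+w+\lambda)g\rangle.
\]
Let $\tilde t\to t$. Along a subsequence, orthonormal eigenfunctions at
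$\tilde t$ converge to orthonormal eigenfunctions at $t$. By \eqref{global},
$d^{-1/2}\tilde g_n$ converges weakly. This proves \eqref{HF}.

By Lemma \ref{l:gap}, $\sum_{n\leq N}|\lambda_n|\lesssim h^{-1}$ and
$\sum_{n\leq N}\lambda_n^2\lesssim1$. Hence Lemma \ref{l:density} applies to
the projection onto the eigenfunctions $\psi_n$. Now \eqref{global} gives the
first bound in \eqref{crude}, and also
$|\lambda_n'|\lesssim s^{-1}(\|U\psi_n\|^2+\lambda_n^2)$. The second bound
follows from \eqref{conseq}, since $1/s$ is integrable in $t$.
\end{proof}

\subsection{Leading Order Semiclassics}
For $m\geq\mu$ let $e(m)$ and $\Gamma_m$ be the semiclassical energy and density
matrix of Appendix \ref{a:tf}. The matrix $\Gamma_m$ acts on the upper
components and does not depend on $t$. We write $\Gamma^{++}$ for the upper
block of $\Gamma$. Lemma \ref{l:semi}, \eqref{crude}, and Lemma \ref{l:picture}
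imply
\begin{equation}\label{weylupper}
\begin{gathered}
\sum_{n\leq N}\min\{\lambda_n(H+\chi)+m,0\}\leq e(m)+Ch^{-9/10},\\
S_t(\chi)+\mu N\leq e(\mu)+Ch^{-9/10}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:weyl}
Let $t\in[0,1]$, $m\geq\mu$, and $h^{1/10}\leq\tau\leq1$. Suppose that
$0\leq\Gamma\leq\Lambda_{B_0}$, $\tr\Gamma\leq N$, and
$\tr((H+\chi+m)\Gamma)\leq e(m)+\tau h^{-1}$. Then
$\|\Gamma^{++}-\Gamma_m\|_1\lesssim\tau^{1/7}N$. If $m=\mu$, then also
\[
\|\Gamma-\Gamma_\mu\|_1+\tr(\Gamma-\Gamma^2)\lesssim\tau^{1/14}N.
\]
\end{lemma}
\begin{proof}
Take $B'$ as in Lemma \ref{l:der} with $\|B'\|\leq\tau^{6/7}h^2$. Let
$\tilde\Gamma$ minimize $\tr((H_0+\chi+B'+m)\,\cdot\,)$ among density matrices
of trace at most $N$. Comparison with $\Gamma_m$ shows that Lemma \ref{l:semi}
applies to $\tilde\Gamma$, with $C\tau^{6/7}$ in place of $\tau$. Hence
$\|\tilde\Gamma-\Gamma_m\|_1\lesssim\tau^{1/7}N$. By Lemma \ref{l:picture},
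\eqref{crude}, and Lemma \ref{l:semi},
\begin{align*}
\tr((H+\chi+B'+m)\Gamma)&\geq\tr((H_0+\chi+B'+m)\tilde\Gamma)-Ch^{-5/6}\\
&\geq e(m)+\tr(B'\Gamma_m)-C\tau h^{-1}.
\end{align*}
Thus $\tr(B'(\Gamma_m-\Gamma^{++}))\lesssim\tau h^{-1}$. The supremum over $B'$
gives the first claim.

If $m=\mu$, then $\tr\Gamma_\mu=N$. So the lower block of $\Gamma$ has trace
$\bO(\tau^{1/7}N)$. By positivity the off-diagonal blocks have trace norm
$\bO(\tau^{1/14}N)$. Finally,
$\tr(\Gamma-\Gamma^2)\leq\tr(\Gamma_\mu-\Gamma_\mu^2)+3\|\Gamma-\Gamma_\mu\|_1$,
and Lemma \ref{l:semi} applies to $\Gamma_\mu$ itself.
\end{proof}

From now on $B'=0$ and $0<t<1$. With the eigenfunctions of Lemma \ref{l:der} we
put
\[
J[\theta]:=\sum_n\int\theta\,(\Phi+w+\lambda_n)|g_n|^2.
\]
We write $J_k$ and $I_k$ for $J$ and $I$ of the hydrogenic system at $y_k$ with
$w=0$. Let $\varepsilon:=\sigma/100$ and $R:=h^{-2+\varepsilon}$. Choose
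$0\leq\theta_k\leq1$ equal to one on $|x-y_k|\leq R$ and supported in
$|x-y_k|\leq2R$, with $|\nabla\theta_k|\lesssim1/R$. Put
$\theta_0:=1-\sum_k\theta_k$.

\subsection{The Inner Region}
\begin{lemma}\label{l:inner}
For $k\geq1$ we have $J[\theta_k]=J_k[\theta_k]+s^{-1}\bO(h^{1+})$.
\end{lemma}
\begin{proof}
Assume $y_k=0$ and write $A:=H+\chi-w$. Every estimate on $A$ below also holds
for $\HC$ in place of $A$. Put $\eta_0:=h^{2-\varepsilon/4}$ and
$\eta_j:=2^j\eta_0\leq4$. Choose smooth functions $\varphi_j$, supported in
$[-2\eta_j,-\eta_j/2]\cap[-3/2,0]$, with derivatives of order $l$ bounded by
$C_l\eta_j^{-l}$. We require $\sum_j\varphi_j^2\leq1$, with equality on
$[-5/4,-2\eta_0]$. By Lemma \ref{l:gap}, $\varphi_j(A)$ has rank
$\bO(\eta_j^{-3/2})$, and only eigenvalues with $n\leq N$ lie in the supports.

\emph{Deep states.} Fix $\eta=\eta_j$, and let $\varphi$ be $\varphi_j$ or
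$\tilde\varphi_j:=|\lambda/\eta_j|^{1/2}\varphi_j$. Let $T$ be the operator
$T_k$ from the proof of Lemma \ref{l:gap}, so that $G_\eta T=G_\eta$. Put
\[
Y:=(\HC-\ri\eta)\big(T\varphi(A)-\varphi(\HC)T\big).
\]
This operator has rank $\bO(\eta^{-3/2})$. We have
\[
T(A-\lambda)^{-1}-(\HC-\lambda)^{-1}T
=(\HC-\lambda)^{-1}(\HC T-TA)(A-\lambda)^{-1}.
\]
Insert this in the Helffer-Sj\"ostrand formula \cite[Chapter 2]{Da}. Use an
almost analytic extension of $\varphi$ that is supported in
$|\lambda|\lesssim\eta$ and whose $\bar\partial$-derivative is
$\bO(|\mathrm{Im}\,\lambda|^2\eta^{-3})$. Then \eqref{inter} gives
$\|Y\|\lesssim h^2$. By Lemma \ref{l:key},
\[
\|G_\eta\varphi(A)-G_\eta\varphi(\HC)T\|_2
\lesssim s^{-1/2}|\log h|\,h^2\eta^{-3/4}.
\]
The same bound holds with $\HC$ in place of $A$. Lemma \ref{l:key} also applies
to $(\HC-\ri\eta)\varphi(\HC)$. Therefore
\begin{equation}\label{deep}
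\begin{aligned}
\|G_\eta(\varphi(A)-\varphi(\HC))\|_2&\lesssim s^{-1/2}|\log h|\,h^2\eta^{-3/4},\\
\|G_\eta\varphi(A)\|_2+\|G_\eta\varphi(\HC)\|_2&\lesssim s^{-1/2}|\log h|\,\eta^{1/4}.
\end{aligned}
\end{equation}

There are functions $0\leq u_1,u_2\leq1$, independent of $A$, such that
\[
\sum_n\varphi_j(\lambda_n)^2\int\theta_k(V_k+\lambda_n)|g_n|^2
=\|u_1G_\eta\varphi_j(A)\|_2^2-\|u_2G_\eta\tilde\varphi_j(A)\|_2^2.
\]
By \eqref{deep}, replacing $A$ by $\HC$ changes this by
$\bO(s^{-1}|\log h|^2h^2\eta^{-1/2})$. Replacing $V_k$ by
$\Phi+w=V_k+\bO(h^2)$ costs $\bO(h^2\eta^{-1}\|G_\eta\varphi_j(A)\|_2^2)$, which
obeys the same bound. The sum of these errors over $j$ is
$\bO(s^{-1}|\log h|^2h^{1+\varepsilon/8})$.

\emph{Shallow states.} Let $P$ project onto those eigenfunctions $\psi_n$,
$n\leq N$, for which $\lambda_n\geq-2\eta_0$. The remaining part of
$J[\theta_k]$ is $\bO(\|G_{\eta_0}P\|_2^2)$. Now define $T$ by a cutoff $\zeta$
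that equals one on $|x|\leq2R$ and is supported in $|x|\leq3R$. Put
$Y:=(\HC-\ri\eta_0)TP$. By \eqref{inter},
\[
\|Y\|\lesssim\eta_0,\qquad
\|Y\psi_n\|\lesssim\eta_0\|\zeta\psi_n\|+R^{-3/2}.
\]
Then \eqref{conseq} gives
$\|Y\|_2^2\lesssim\eta_0^2R^{6/5}h^{-3/5}+NR^{-3}\lesssim h^{1+7\varepsilon/10}$.
By Lemma \ref{l:key},
\[
s\,\|G_{\eta_0}P\|_2^2\lesssim\eta_0R^{1/2}+|\log h|^2h^{1+7\varepsilon/10}
\lesssim h^{1+\varepsilon/4}.
\]
The same bound holds for the hydrogenic system.
\end{proof}

\subsection{The Outer Region}
\begin{lemma}\label{l:outer}
We have
$J[\theta_0]=\frac{\sqrt2}{7\pi^2}\int\theta_0(\Phi-\mu)_+^{7/2}+\bO(h^{1+})$.
\end{lemma}
\begin{proof}
Put $W:=\Phi+\lambda_n$ and $W_\pm:=\max\{\pm W,0\}$. By \eqref{crude}, omitting
$w$ from the integrand of $J$ costs $\bO(h^{1+\sigma})$. For an eigenfunction,
\eqref{identity} reads
\[
\int\zeta\big(2+t(W+w)\big)|g_n|^2=\int\zeta(W+w)|f_n|^2
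-\re\langle\omega f_n,g_n\rangle.
\]
We use it with $\zeta=\theta_0W_\pm$. Let $L_n:=|\lambda_n|+1/R$. Then
$|\zeta|\lesssim L_n$ and $|\nabla\zeta|\lesssim L_n/R$ by \eqref{ref1}, and
$\int_{d\geq R}|g_n|^2\lesssim L_n$ by \eqref{outer}. On the support of
$\theta_0$ we have $2+t(W+w)\geq1/2$ and $W_+\lesssim1/R$. It follows that
\[
\int\theta_0W_-|g_n|^2+\Big|\int\theta_0W_+|g_n|^2
-\frac12\int\theta_0W_+^2|f_n|^2\Big|
\lesssim\|w\|_\infty L_n+R^{-1}L_n^{3/2}.
\]
By Lemma \ref{l:gap}, the sum of the right side over $n\leq N$ is
$\bO(h^{1+\sigma-\varepsilon}+h^{2-5\varepsilon/2})$.

For $m\geq0$ let $\rho_m$ be the sum of $|f_n|^2$ over those $n\leq N$ with
$\lambda_n<-m$. Then
\[
\frac12\sum_n(\Phi+\lambda_n)_+^2|f_n|^2
=\int_0^\infty(\Phi-m)_+(\rho_0-\rho_m)\,\rd m.
\]
By \eqref{weylupper} and Lemmata \ref{l:weyl} and \ref{l:semi},
$\|\rho_m-\varrho_m\|_1\lesssim h^{-3+\sigma/7}$ for $m\geq\mu$. For $m<\mu$ we
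have $\rho_m\geq\rho_\mu$ and $\int\rho_m\leq N=\int\varrho_\mu$. So in this
case the same bound holds for $\|\rho_m-\varrho_\mu\|_1$. Since
$\Phi\lesssim1/R$ on the support of $\theta_0$,
\[
J[\theta_0]=\int\theta_0\int_\mu^\infty(\Phi-m)_+(\varrho_\mu-\varrho_m)\,
\rd m\,\rd x+\bO(R^{-2}h^{-3+\sigma/7})+\bO(h^{1+}).
\]
The first error is $\bO(h^{1+\sigma/7-2\varepsilon})$. The inner integral equals
$\frac{2^{3/2}}{3\pi^2}(\frac12-\frac27)(\Phi-\mu)_+^{7/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:one}}
On the support of $\theta_k$ we have $\Phi-\mu=V_k+\bO(h^2)$ and $V_j=\bO(h^2)$
for $j\neq k$. Hence Lemma \ref{l:outer} can be written as
\[
J[\theta_0]=I+\frac{\sqrt2}{7\pi^2}\sum_k\int(1-\theta_k)V_k^{7/2}
+\bO(h^2R^{1/2})+\bO(h^{1+}),
\]
where $h^2R^{1/2}=h^{1+\varepsilon/2}$. The analogous formula holds for each
$J_k[1-\theta_k]$. Together with Lemma \ref{l:inner} this gives
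\begin{equation}\label{assemble}
J[1]=I+\sum_k\big(J_k[1]-I_k\big)+s^{-1}\bO(h^{1+}).
\end{equation}

Let $\mu_k$ be the value of $\mu$ for the hydrogenic system at $y_k$.
Evaluating two beta integrals gives
\[
N_K=\tfrac23z_k^3(2\mu_k)^{-3/2},\qquad
I_k=-\tfrac54z_k^3\sqrt{2\mu_k}=-\frac{5z_k^4}{4K}+\bO(h^2).
\]
By \eqref{HF} and Lemma \ref{l:shell},
$-\int_0^tJ_k[1]\,\rd t'=z_k^2s^D(z_k\gamma)-tI_k+\bO(h^2)$. Integrating
\eqref{assemble} therefore yields
\[
\sum_{n\leq N}\big(\lambda_n(t)-\lambda_n(0)\big)=\Delta+\bO(h^{1+}).
\]
By continuity this includes $t=1$.

It remains to change the picture. By \eqref{picture} and \eqref{ref1}, the
potential $\chi-w-\chi_0$ has oscillation $\bO(h^{2+\sigma})$ on unit balls. We
apply Lemma \ref{l:picture} with the potential $B_0=\chi_0$. It shows that
$S_t(\chi-w)$ differs from $\sum_{n\leq N}\lambda_n(t)$ by
$\bO(Nh^{4+2\sigma})=\bO(h^{1+2\sigma})$.\qed

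\section{Upper Bound on the Energy}

From now on the reference system is the Thomas-Fermi system, and
$\varrho:=\varrho_\mu$. We treat all $t\in[0,1]$ together. Let $E_t$ be the
rescaled ground state energy, so that $E^D=Z^2E_t$ and $E^S=Z^2E_0$.

\subsection{A Hartree Functional}
Let $P_{u,r}$ be the indicator function of the ball with center $u$ and radius
$r$. For an interval $\mathcal I$ put
\[
v_{\mathcal I}(x-y):=\frac1\pi\int_{\mathcal I}\frac{\rd r}{r^5}\int\rd u\,
P_{u,r}(x)P_{u,r}(y),\qquad
\cD_{\mathcal I}[\rho]:=\frac12\int\rho\,(v_{\mathcal I}*\rho).
\]
These kernels are nonnegative and positive definite. Fefferman and de la Llave
\cite{FL} observed that $v_{(0,\infty)}=1/|x|$. We abbreviate
$v:=v_{(1,\infty)}\leq\min\{4/3,1/|x|\}$ and $\cD:=\cD_{(1,\infty)}$. The kernel
$v_{(0,1)}$ is supported in $|x|\leq2$. Since $\varrho\lesssim d^{-3/2}$,
\begin{equation}\label{cutoff}
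0\leq\chi-h^3\varrho*v\lesssim h^3.
\end{equation}

We call $\Gamma$ admissible if $0\leq\Gamma\leq\Lambda$ and $\tr\Gamma=N$. Let
$\cK$ be the convex set of admissible $\Gamma$ of finite rank with
$\tr(H\Gamma H)\leq h^{-1}$. Define
\[
\cE(\Gamma):=\tr(H\Gamma)+h^3\cD[\rho_\Gamma],\qquad
E^H_t:=\inf_{\cK}\cE.
\]
For a potential $B=\bO(h^2)$ that vanishes at infinity, the infimum $S_t(B)$ is
unchanged if it is restricted to $\cK$. Indeed, take approximate eigenvectors
of the compression of $H+B$ and use Lemmata \ref{l:gap} and \ref{l:picture}.
Their projection satisfies $\tr(H\Gamma H)\lesssim1$.

For every integrable density $\rho$,
\begin{equation}\label{square}
\cE(\Gamma)=\tr((H+h^3\rho*v)\Gamma)-h^3\cD[\rho]+h^3\cD[\rho_\Gamma-\rho],
\end{equation}
and the last term is nonnegative.

\begin{lemma}\label{l:hartree}
There is an absolute constant $\sigma\in(0,1/10]$ such that the following holds.
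\begin{enumerate}
\item If $\Gamma$ is admissible and $\cE(\Gamma)\leq E_t^H+C$, then
\[
\tr(|H+\chi_0|\Gamma)\lesssim h^{-1},\qquad
\|\Gamma-\Gamma_\mu\|_1+\tr(\Gamma-\Gamma^2)\lesssim h^{-3+\sigma}.
\]
\item Let $\Gamma_t^*\in\cK$ satisfy $\cE(\Gamma_t^*)\leq E_t^H+h^7$. Denote its
density by $\rho_t^*$ and put $B_t^*:=h^3\rho_t^**v$. Then
$\|B_t^*-\chi\|_\infty\leq h^{2+\sigma}$ and
\begin{equation}\label{dual}
E_t^H\leq S_t(B_t^*)-h^3\cD[\rho_t^*]+Ch^2.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\Gamma$ is admissible and
\begin{equation}\label{near}
\tr((H+\chi)\Gamma)\leq S_t(\chi)+\bO(h^{-1+}).
\end{equation}
The bounds in (1) then follow, with some positive exponent, from
\eqref{weylupper}, Lemma \ref{l:weyl}, and the remark after \eqref{conseq}. By
Lemma \ref{l:semi}, also $\|\rho_\Gamma-\varrho\|_1\lesssim h^{-3+a}$ for some
$a>0$. If in addition $\Gamma\in\cK$, split $v$ at $|x|=r:=h^{-2+a/2}$ and use
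Lemma \ref{l:density}. This gives
\begin{equation}\label{pot}
\|(\rho_\Gamma-\varrho)*v\|_\infty\lesssim
h^{-3+a}r^{-1}+r^{1/5}h^{-3/5}+h^{-5/6}=\bO(h^{-1+}).
\end{equation}

Choose $\Gamma\in\cK$ that attains $S_t(\chi)$ up to an error $1$. Then
\eqref{square}, \eqref{cutoff}, and \eqref{pot} show that
\[
E_t^H\leq S_t(\chi)-h^3\cD[\varrho]+\bO(h^{-1+}).
\]
By \eqref{square} and \eqref{cutoff} again, every $\Gamma$ as in (1) satisfies
\eqref{near}. This proves (1). By \eqref{pot} and \eqref{cutoff} it also proves
the bound on $B_t^*-\chi$.

For $\Gamma\in\cK$ we evaluate $\cE$ at $(1-h^5)\Gamma_t^*+h^5\Gamma\in\cK$.
Since $h^3\cD[\rho_\Gamma-\rho_t^*]\lesssim h^{-3}$, we get
\[
-h^7\leq h^5\tr((H+B_t^*)(\Gamma-\Gamma_t^*))+Ch^7.
\]
Hence $\tr((H+B_t^*)\Gamma_t^*)\leq S_t(B_t^*)+Ch^2$, and \eqref{dual} follows
from \eqref{square}.
\end{proof}

\subsection{Inserting the Trial Density Matrix}
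Put $\ell_1:=h^{-1+\sigma/2}$ and $\ell_2:=h^{-1-\sigma/2}$. The exchange energy
on these scales is
\[
X(\Gamma):=\frac1{2\pi}\int_{\ell_1}^{\ell_2}\frac{\rd r}{r^5}\int\rd u\,
\tr(P_{u,r}\Gamma P_{u,r}\Gamma).
\]
The trace changes by at most $2\tr(P_{u,r}|\Gamma-\Gamma_\mu|)$ when $\Gamma$ is
replaced by $\Gamma_\mu$. So for $\Gamma$ as in Lemma \ref{l:hartree}(1),
\begin{equation}\label{exchange}
h^3|X(\Gamma)-X(\Gamma_\mu)|\lesssim h^3\ell_1^{-1}\|\Gamma-\Gamma_\mu\|_1
\lesssim h^{1+\sigma/2}.
\end{equation}

\begin{proposition}\label{p:upper}
We have $E_t\leq E_t^H-h^3X(\Gamma_\mu)+\bO(h^{1+})$.
\end{proposition}
\begin{proof}
By Lieb's variational principle \cite{Li81b}, $E_t$ is at most the Hartree-Fock
energy of $\Gamma_t^*$. The full exchange energy is at least $X(\Gamma_t^*)$.
Therefore
\[
E_t\leq\cE(\Gamma_t^*)+h^3\cD_{(0,1)}[\rho_t^*]-h^3X(\Gamma_t^*).
\]
Split $\rho_t^*$ at $d=1$. Young's inequality, the Hardy-Littlewood-Sobolev
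inequality, and Lemma \ref{l:density} give
$\cD_{(0,1)}[\rho_t^*]\lesssim h^{-6/5}+h^{-5/3}$. Now use \eqref{exchange}.
\end{proof}

\section{Lower Bound on the Energy}

We use Bach's correlation inequality \cite{Ba92}; see also \cite{GS,BKM}. Let
$\Psi$ be a normalized antisymmetric function with one-particle density matrix
$\Gamma$. Let $P$ be an orthogonal projection, and put $n:=\tr(P\Gamma)$. Then,
with a universal constant $C$,
\begin{equation}\label{bach}
\Big\langle\Psi,\sum_{i\neq j}P_iP_j\Psi\Big\rangle\geq n^2-\tr(P\Gamma P\Gamma)
-Cn\min\big\{1,[\tr(P(\Gamma-\Gamma^2))]^{1/2}\big\}.
\end{equation}
The left side is nonnegative, and by the Schwarz inequality it is at least
$n^2-n$. So it is also at least
\begin{equation}\label{trivial}
n^2-\min\{n,n^2\}.
\end{equation}

\begin{proposition}\label{p:lower}
We have $E_t\geq E_t^H-h^3X(\Gamma_\mu)+\bO(h^{1+})$.
\end{proposition}
\begin{proof}
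Let $\Psi$ have energy at most $E_t+h^2$, and let $\Gamma$ be its one-particle
density matrix. We decompose the interaction into balls and drop those of
radius less than one. Applying \eqref{trivial} to all other balls shows that
$\cE(\Gamma)\leq E_t+C$. By Proposition \ref{p:upper}, Lemma
\ref{l:hartree}(1) therefore applies to $\Gamma$.

Let $F:=\I_{[-2,2]}(H+\chi_0)$. Then
$\Gamma\leq2F\Gamma F+2F^\perp\Gamma F^\perp$. Lemma \ref{l:density} applies to
$F\Gamma F$, and $\tr(F^\perp\Gamma)\lesssim h^{-1}$. Hence
\[
\rho_\Gamma\leq\rho'+\rho''\quad\text{with}\quad
\int(\rho')^{5/3}+\int\rho''\lesssim h^{-1}.
\]
Let $n$, $n'$, and $n''$ be the integrals of these three densities over the
ball with center $u$ and radius $r$. Then
\[
\int n\,\rd u\lesssim r^3h^{-3},\qquad
\int(n')^{5/3}\,\rd u\lesssim r^5h^{-1},\qquad
\int n''\,\rd u\lesssim r^3h^{-1}.
\]
We distinguish three ranges of radii.

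For $r>\ell_2$ we use \eqref{trivial}. The error is
$\bO(1/\ell_2)=\bO(h^{1+\sigma/2})$.

For $1<r<\ell_1$ we use \eqref{trivial} together with
$\min\{n,n^2\}\lesssim(n')^{5/3}+n''$. The error is
$\bO(h^2\ell_1+h^2)=\bO(h^{1+\sigma/2})$.

For $\ell_1<r<\ell_2$ we use \eqref{bach}. Put
$b:=\tr(P_{u,r}(\Gamma-\Gamma^2))$, so that
$\int b\,\rd u\lesssim r^3h^{-3+\sigma}$. The error term in \eqref{bach} is
$\bO(n'b^{2/5}+n'')$. By H\"older's inequality the total error is at most a
constant times
\[
h^3\int_{\ell_1}^{\ell_2}\frac{\rd r}{r^5}
\Big[(r^5h^{-1})^{3/5}(r^3h^{-3+\sigma})^{2/5}+r^3h^{-1}\Big]
\lesssim h^{1+3\sigma/10}.
\]

Altogether $E_t\geq\cE(\Gamma)-h^3X(\Gamma)+\bO(h^{1+})$. By \eqref{square} with
$\rho=\rho_t^*$ and by \eqref{dual}, $\cE(\Gamma)\geq E_t^H-Ch^2$. The claim
now follows from \eqref{exchange}.
\end{proof}

\section{Finishing the Proof}

The number $X(\Gamma_\mu)$ does not depend on $t$. So Propositions
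\ref{p:upper} and \ref{p:lower} give
\[
E_t-E_0=E_t^H-E_0^H+\bO(h^{1+}).
\]
By Lemma \ref{l:hartree}(2), Proposition \ref{p:one} applies with
$\chi-w=B_0^*$ and with $\chi-w=B_t^*$. Using \eqref{square}, Proposition
\ref{p:one}, and \eqref{dual}, in this order, we get
\begin{align*}
E_t^H&\geq S_t(B_0^*)-h^3\cD[\rho_0^*]\\
&=S_0(B_0^*)-h^3\cD[\rho_0^*]+\Delta+\bO(h^{1+})
\geq E_0^H+\Delta+\bO(h^{1+}).
\end{align*}
In the same way,
\[
E_0^H\geq S_0(B_t^*)-h^3\cD[\rho_t^*]\geq E_t^H-\Delta+\bO(h^{1+}).
\]
Thus $E_t-E_0=\Delta+\bO(h^{1+})$, and all exponents in the proof are absolute.
We multiply by $Z^2$ and use $\Phi(x)=Z^{-2}\Phi^\TF(x/Z)$ and
$\mu=Z^{-2}\mu^\TF$. This proves Theorem \ref{main}.\qed

\section{Comparison with the Physical Prediction}

Write $\Phi_1(x)=F(|x|/a)/|x|$, where $a=\frac12(3\pi/4)^{2/3}$,
$F''=r^{-1/2}F^{3/2}$, and $F(0)=1$. Two integrations by parts give
\[
c_{\mathrm{rel}}=\frac{4\sqrt2}{7\pi\sqrt a}\int_0^\infty
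\frac{1-F^{7/2}}{r^{3/2}}\,\rd r
=3\Big(\frac{3\pi}4\Big)^{-4/3}\Big(F'(0)^2-\int_0^\infty(-F')^3\,\rd r\Big).
\]
This is exactly the coefficient of $\gamma^2Z^{5/3}$ in the formal expansion
recorded by Englert \cite[Section 9]{En}. He gives the values
$c_{\mathrm{rel}}=2.07502\ldots$ and $c_{\mathrm{DS}}=0.26990\ldots$\,. That
expansion is of first order in $\gamma^2$. Corollary \ref{atoms} shows that, in
contrast to the Scott term, the coefficient of $Z^{5/3}$ receives no
contributions of higher order in $\gamma$. It vanishes for exactly one
coupling, $\gamma\approx0.36$.

\appendix

\section{Thomas-Fermi Theory}\label{a:tf}

For $N\leq\sum_kZ_k$ the Thomas-Fermi minimizer exists and has mass $N$
\cite{LS,Li81a}. In our units it equals $\varrho=\varrho_\mu$, where $\mu\geq0$
and $\chi=h^3\varrho*|x|^{-1}$. Hence $\varrho\lesssim d^{-3/2}$. Together with
$\int\varrho\lesssim h^{-3}$ this gives \eqref{ref1}. Moreover
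$N\lesssim\int(V-\mu)_+^{3/2}\lesssim\mu^{-3/2}$, so $\mu\lesssim h^2$.

Away from the nuclei, the Laplacian of $\Phi$ equals $4\pi h^3\varrho$. On the
ball of radius $r=d(x)$ around $x$ we compare $\Phi-\mu$ with the supersolution
$y\mapsto Ch^{-6}r^4(r^2-|y-x|^2)^{-4}$. This yields
$\Phi-\mu\lesssim h^{-6}d^{-4}$, and \eqref{ref2} follows. For the hydrogenic
system, \eqref{ref1} and \eqref{ref2} are immediate. In both cases
$\int\varrho_\mu^{5/3}\lesssim h^{-1}$.

We use coherent states as in \cite[Section V]{Li81a}. Let $\phi$ be a
normalized, radial, real bump function on the scale $\ell:=h^{-3/2}$, supported
in $|x|\leq\ell$. Let $\pi_{q,p}$ be the projection onto
$\phi(x-q)\mathrm e^{\ri px}$, tensored with the identity on $\cz^2$. With
$\rd\Omega:=2(2\pi)^{-3}\rd q\,\rd p$ and $\mathsf h:=p^2/2-\Phi(q)$ we define
\[
e(m):=\int_{\mathsf h<-m}(\mathsf h+m)\,\rd\Omega,\qquad
\Gamma_m:=\frac12\int_{\mathsf h<-m}\pi_{q,p}\,\rd\Omega.
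\]
Then $\Gamma_m$ is a density matrix with density $\varrho_m*\phi^2$.

\begin{lemma}\label{l:semi}
Let $m\geq\mu$. Then
\[
\tr((H_0+\chi+m)\Gamma_m)=e(m)+\bO(h^{-9/10}),\qquad
\|\varrho_m*\phi^2-\varrho_m\|_1\lesssim h^{-23/8}.
\]
Every density matrix $\Gamma$ on $L^2(\rz^3:\cz^2)$ with $\tr\Gamma\leq N$
satisfies
\[
\tr((H_0+\chi+m)\Gamma)\geq e(m)-Ch^{-9/10}.
\]
If this trace is at most $e(m)+\tau h^{-1}$ with $h^{1/10}\leq\tau\lesssim1$,
then $\|\Gamma-\Gamma_m\|_1+\tr(\Gamma-\Gamma^2)\lesssim\tau^{1/6}N$.
\end{lemma}
\begin{proof}
Suppose $\int\rho\lesssim h^{-3}$ and $\int\rho^{5/3}\lesssim h^{-1}$. Newton's
theorem and \eqref{ref1} give
\[
\int|\Phi-\Phi*\phi^2|\rho\lesssim\ell^{1/5}h^{-3/5}+\ell^{1/2}
\lesssim h^{-9/10}.
\]
The kinetic localization error is $\bO(N\ell^{-2})=\bO(1)$. This proves the
first formula.

For the second one put $r:=h^{-15/8}$. The region $d\leq r$ contributes
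$\bO(r^{3/2})$. Outside it, $\Phi$ varies by $\bO(\ell r^{-2})$ over distances
$\ell$. We use $|a_+^{3/2}-b_+^{3/2}|\lesssim(a_++b_+)|a-b|^{1/2}$ and
\eqref{ref2}. So the exterior region contributes
$\bO((\ell r^{-2})^{1/2}h^{-4})=\bO(h^{-23/8})$. The same inequality shows that
$n(m):=\int\varrho_m$ satisfies
\begin{equation}\label{holder}
|n(m)-n(m')|\lesssim h^{-4}|m-m'|^{1/2},\qquad m,m'\geq\mu.
\end{equation}

For the remaining claims we may assume that the trace is at most
$e(m)+\tau h^{-1}$. The Lieb-Thirring inequality then gives
$\int\rho_\Gamma^{5/3}\lesssim h^{-1}$. Put
$u:=\frac12\tr(\pi_{q,p}\Gamma)\in[0,1]$. Then
\[
\tr((H_0+\chi+m)\Gamma)=e(m)
+\int|\mathsf h+m|\,\big|u-\I_{\{\mathsf h<-m\}}\big|\,\rd\Omega
+\bO(h^{-9/10}).
\]
This proves the lower bound and shows that the integral is $\bO(\tau h^{-1})$.

Let $\eta:=\tau^{2/3}h^2$. We treat the sets $|\mathsf h+m|\geq\eta$ and
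$|\mathsf h+m|<\eta$ separately and use \eqref{holder}. This gives
\[
\tr((1-\Gamma)\Gamma_m)=\int_{\mathsf h<-m}(1-u)\,\rd\Omega\lesssim\tau^{1/3}N.
\]
If $m-\eta\geq\mu$, the same argument gives
$\tr(\Gamma(1-\Gamma_m))\lesssim\tau^{1/3}N$. Otherwise this bound follows from
$\tr(\Gamma(1-\Gamma_m))\leq n(\mu)-n(m)+\tr((1-\Gamma)\Gamma_m)$ and
\eqref{holder}.

Finally write $\Gamma-\Gamma_m=\Gamma(1-\Gamma_m)-(1-\Gamma)\Gamma_m$. The
Schwarz inequality gives $\|\Gamma-\Gamma_m\|_1\lesssim\tau^{1/6}N$. Moreover
$\tr(\Gamma-\Gamma^2)\leq\tr(\Gamma(1-\Gamma_m))+\|\Gamma-\Gamma_m\|_1$.
\end{proof}

\section{Partial Wave Analysis}\label{a:pw}

The operator $\HC$ is reduced by the spin-orbit channels
$\kappa\in\mathbb Z\setminus\{0\}$, each of which occurs $2|\kappa|$ times
\cite[Section 4.6]{Th}. In a channel, the two-spinors $f$ and $g$ are
$r^{-1}$ times a radial function times a spherical spinor. We denote the radial
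functions by the same letters. With the usual phase convention and $z=1$, the
system \eqref{system} becomes
\begin{equation}\label{radial}
rg'=\kappa g-f-r\phi_1,\qquad rf'=-\kappa f+(t+2r)g+r\sqrt t\,\phi_2.
\end{equation}
For $0<t<1$ and real $E$, the eigenvalue equation has a real solution of the
form $r^{s_\kappa}$ times a power series, with $f/g\to\kappa-s_\kappa$ as
$r\to0$. It is unique up to a factor, and we call it the regular solution.
There is a measure $\Sigma_\kappa$ such that integration against
$(f,\sqrt t\,g)$ maps the channel unitarily onto $L^2(\rd\Sigma_\kappa)$ and
turns $\HC$ into multiplication by $E$; see, e.g., \cite{BEKT}. No further
information on $\Sigma_\kappa$ is used.

\begin{thebibliography}{99}
\bibitem{Ba92} V. Bach, Error bound for the Hartree-Fock energy of atoms and
molecules, Comm. Math. Phys. 147 (1992), 527--548.
\bibitem{Ba93} V. Bach, Accuracy of mean field approximations for atoms and
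molecules, Comm. Math. Phys. 155 (1993), 295--310.
\bibitem{BKM} V. Bach, H. K. Kn\"orr, and E. Menge, Fermion correlation
inequalities derived from G- and P-conditions, Doc. Math. 17 (2012);
arXiv:1203.3086.
\bibitem{BEKT} R. Brunnhuber, J. Eckhardt, A. Kostenko, and G. Teschl, Singular
Weyl-Titchmarsh-Kodaira theory for one-dimensional Dirac operators, Monatsh.
Math. 174 (2014), 515--547.
\bibitem{Da} E. B. Davies, Spectral Theory and Differential Operators,
Cambridge University Press, 1995.
\bibitem{DP} I. K. Dmitrieva and G. I. Plindov, Electron binding energy for
atoms: relativistic corrections, J. Phys. France 43 (1982), 1599--1605.
\bibitem{DES} J. Dolbeault, M. J. Esteban, and \'E. S\'er\'e, On the eigenvalues
of operators with gaps. Application to Dirac operators, J. Funct. Anal. 174
(2000), 208--226.
\bibitem{En} B.-G. Englert, Thomas-Fermi equation revisited: a variation on a
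theme by Majorana, arXiv:2603.29482.
\bibitem{ELS19} M. J. Esteban, M. Lewin, and \'E. S\'er\'e, Domains for
Dirac-Coulomb min-max levels, Rev. Mat. Iberoam. 35 (2019), 877--924.
\bibitem{ELS21} M. J. Esteban, M. Lewin, and \'E. S\'er\'e, Dirac-Coulomb
operators with general charge distribution I, Ann. H. Lebesgue 4 (2021),
1421--1456.
\bibitem{FL} C. Fefferman and R. de la Llave, Relativistic stability of matter
I, Rev. Mat. Iberoam. 2 (1986), 119--213.
\bibitem{FS} C. Fefferman and L. Seco, On the Dirac and Schwinger corrections to
the ground-state energy of an atom, Adv. Math. 107 (1994), 1--185.
\bibitem{FLT} S. Fournais, M. Lewin, and A. Triay, The Scott correction in
Dirac-Fock theory, Comm. Math. Phys. 378 (2020), 569--600.
\bibitem{FMS} R. L. Frank, K. Merz, and H. Siedentop, The Scott conjecture for
large Coulomb systems: a review, Lett. Math. Phys. 113 (2023);
arXiv:2204.10081.
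\bibitem{FSW08} R. L. Frank, H. Siedentop, and S. Warzel, The ground state
energy of heavy atoms: relativistic lowering of the leading energy correction,
Comm. Math. Phys. 278 (2008), 549--566.
\bibitem{FSW09} R. L. Frank, H. Siedentop, and S. Warzel, The energy of heavy
atoms according to Brown and Ravenhall: the Scott correction, Doc. Math. 14
(2009), 463--516.
\bibitem{GS} G. M. Graf and J. P. Solovej, A correlation estimate with
applications to quantum systems with Coulomb interactions, Rev. Math. Phys. 6
(1994), 977--997.
\bibitem{HS} M. Handrek and H. Siedentop, The ground state energy of heavy
atoms: the leading correction, Comm. Math. Phys. 339 (2015), 589--617.
\bibitem{Hu} W. Hughes, An atomic lower bound that agrees with Scott's
correction, Adv. Math. 79 (1990), 213--270.
\bibitem{Iv18} V. Ivrii, Asymptotics of the ground state energy in the
relativistic settings, Algebra i Analiz 30 (2018), no. 3, 76--92.
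\bibitem{Iv19} V. Ivrii, Microlocal Analysis, Sharp Spectral Asymptotics and
Applications V, Springer, 2019; see also arXiv:1210.1132.
\bibitem{IS} V. Ivrii and I. M. Sigal, Asymptotics of the ground state energies
of large Coulomb systems, Ann. of Math. 138 (1993), 243--335.
\bibitem{Li81a} E. H. Lieb, Thomas-Fermi and related theories of atoms and
molecules, Rev. Mod. Phys. 53 (1981), 603--641.
\bibitem{Li81b} E. H. Lieb, Variational principle for many-fermion systems,
Phys. Rev. Lett. 46 (1981), 457--459; erratum, 47 (1981), 69.
\bibitem{LS} E. H. Lieb and B. Simon, The Thomas-Fermi theory of atoms,
molecules and solids, Adv. Math. 23 (1977), 22--116.
\bibitem{MS} L. Meng and H. Siedentop, The ground state energy of heavy atoms:
leading and subleading asymptotics, arXiv:2411.07046.
\bibitem{Ne} G. Nenciu, Distinguished self-adjoint extension for Dirac operator
with potential dominated by multicenter Coulomb potentials, Helv. Phys. Acta 50
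(1977), 1--3.
\bibitem{Sch} J. Schwinger, Thomas-Fermi model: the leading correction, Phys.
Rev. A 22 (1980), 1827--1832.
\bibitem{SW} H. Siedentop and R. Weikard, On the leading energy correction for
the statistical model of the atom: interacting case, Comm. Math. Phys. 112
(1987), 471--490.
\bibitem{SSS} J. P. Solovej, T. \O. S{\o}rensen, and W. L. Spitzer, Relativistic
Scott correction for atoms and molecules, Comm. Pure Appl. Math. 63 (2010),
39--118.
\bibitem{Th} B. Thaller, The Dirac Equation, Springer, 1992.
\end{thebibliography}

\end{document}
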